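\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ped}{ped}
\DeclareMathOperator{\GF}{GF}
\newcommand{\M}{\mathcal{M}}

\title{Autonomous Regenerating Codes: Read-Only Helpers and the Sufficiency of Fixed Repair Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regenerating codes repair a failed storage node from $d$ helpers while keeping the file recoverable from any $k$ of the $n$ nodes. Under {\em exact repair}, the newcomer applies a fixed rule and needs no knowledge of the rest of the system. Under {\em functional repair}, one can reach the cut-set tradeoff between storage and bandwidth, which is in general strictly better. However, the known functional-repair codes that stay correct forever choose each repair using the state of all surviving nodes. When $d<n-1$, this includes nodes that the newcomer never contacts.

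This work proves that such global knowledge is unnecessary. For all $k\leq d\leq n-1$, every point of the cut-set tradeoff can be approached by an {\em autonomous} code. In such a code the newcomer runs one fixed deterministic protocol with its helpers, the helpers are never written to, and all metadata is charged to storage and bandwidth. The file is recovered without error after any number of repairs with arbitrary helper sets. The main tool is a finite-state rule that, looking only at the helpers, refreshes a small fraction of the newcomer's data so that no long chain of unrefreshed repairs ever forms. We also show that codes with fixed linear repair maps are never better than exact-repair codes.
\end{abstract}

\section{Introduction}

\begin{table*}[t]
\caption{Existing regenerating codes and the codes of this work.}
\begin{center}
\begin{tabular}{|p{4.3cm}||p{3.3cm}|p{2.7cm}|p{2.4cm}|p{2.9cm}|}
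\hline
 & Information Used in a Repair & Number of Repairs & Decoding & Tradeoff\\
\hline\hline
Exact repair \cite{rashmi,cascade,moulin} & Helpers only & Unbounded & Zero error & Worse than cut-set\\ \hline
Random linear coding \cite{dimakis,ho} & Helpers only & Limited by field size & With high probability & Cut-set\\ \hline
Deterministic functional repair \cite{wu} & All surviving nodes & Unbounded & Zero error & Cut-set\\ \hline
Autonomous codes of this work & Helpers only & Unbounded & Zero error & Cut-set, within any $\epsilon$\\ \hline
\end{tabular}
\label{tab:compare}
\end{center}
\end{table*}

Regenerating codes (RCs) \cite{dimakis} store a file of size $\M$ on $n$ nodes of size $\alpha$, so that any $k$ nodes determine the file. A failed node is replaced by a newcomer, which downloads $\beta$ from each of $d$ helpers. If the newcomer may store something different from what was lost, which is called functional repair, then the best possible tradeoff is the cut-set bound
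\begin{align}
\M\leq\sum_{j=0}^{k-1}\min(\alpha,(d-j)\beta).\label{eq:cutset}
\end{align}

Much of the later work has concentrated on exact repair, for an operational reason. An exact-repair code has fixed rules for repair and decoding, whereas under functional repair the code keeps changing and the system has to keep track of it \cite{survey,hollmann}. Exact repair has a price, however. Most interior points of \eqref{eq:cutset} cannot be attained \cite{shah}, and there is a gap that does not vanish with the file size \cite{tian,sasidharan}. The best general constructions that we know are the cascade codes \cite{cascade} and Moulin codes \cite{moulin}.

It is natural to ask whether this gap is the price of having fixed local rules, or only the price of restoring the lost bits. The existing functional-repair codes do not decide the matter. With uniformly random coefficients \cite{ho}, carried in packet headers \cite{chou}, repair is local, but over a fixed field the file is eventually lost with probability one. Deterministic distributed network codes exist \cite{universal}, but their field size grows with the distance from the source, which here grows with the number of repairs. Wu \cite{wu} showed that one fixed field suffices forever. His coefficients are chosen to preserve rank conditions that involve the current coding vectors of {\em all} nodes. Recent codes add uncoded repair to this guarantee, either for $d=n-1$ \cite{gaoshum} or under a prescribed rule for choosing helpers \cite{access}.

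When $d=n-1$ the newcomer meets every survivor, so global knowledge costs only a header. When $d<n-1$ it does not meet them all. If $n\geq 2d+2$, two groups of nodes can even repair themselves for an arbitrarily long time without any contact, after which a data collector may read some nodes from each group. To our knowledge, it has been open whether fixed local rules can approach \eqref{eq:cutset} in this situation. The question is implicit in the discussions of overhead in \cite{survey,hollmann}, although we have not seen it stated as a formal conjecture. Table~\ref{tab:compare} summarizes the comparison.

This work makes two contributions.

{\bf Contribution~1:} We determine the storage-bandwidth tradeoff of codes with fixed local rules, which we call {\em autonomous} codes, for all $(n,k,d)$. It is the entire cut-set tradeoff. No coordinator, clock, randomness, or writing to helpers is needed, and nothing of a failed node has to survive.

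{\bf Contribution~2:} We show that the same is false if the rules are linear maps. Every such code can be converted into an exact-repair code with the same parameters. In our codes, the coefficients are selected by small headers that change from one repair to the next.

{\bf Summary:} We cut the file into many layers. In each repair, a few layers are decoded and reset to their initial contents, and the others are repaired functionally. The difficulty is to choose the few layers, from the helpers' headers alone, so that every long chain of repairs resets every layer. Once this is done, each layer has only finitely many possible ancestries, and a single multicast network code serves all of them.

Steering repairs so that a forbidden pattern never appears in the parent-child relation is a technique of Ahmad and Wang \cite{ahmad}, who avoid triangles by choosing helpers from the repair history. Here the pattern is a long chain, the helpers are adversarial, and the history is unavailable. Our cyclic counters resemble those of asynchronous unison \cite{unison} and bounded time-stamps \cite{israeli}, although no result on those problems is used.

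Section~\ref{sec:problem} defines the model, and Section~\ref{sec:history} introduces repair histories. Section~\ref{sec:main} states the results. Sections~\ref{sec:scheduler} and~\ref{sec:code} prove Contribution~1, and Section~\ref{sec:linear} proves Contribution~2. Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Statement}\label{sec:problem}

\subsection{The Parameters of the Storage System}

{\bf Parameters $n$, $k$, and $d$:} We assume $1\leq k\leq d\leq n-1$ and write $[n]=\{1,\dots,n\}$. A {\em repair} is a pair $(v,H)$, where $v\in[n]$ is the failed node and $H\subseteq[n]\setminus\{v\}$ is a set of $d$ helpers. Both are chosen by an adversary. In particular, any $n-1-d$ survivors may be unavailable during any repair.

{\bf Parameters $\M$, $\alpha$, and $\beta$:} The file has $\M$ bits. Each node stores $\alpha$ bits, {\em including all metadata}. In a repair, at most $\beta$ bits are exchanged with each helper, {\em counting both directions}.

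\subsection{Types of Repair Schemes}

{\bf Autonomous codes:} An autonomous code consists of an encoder, which maps the file to the $n$ initial contents, a decoder for each set of $k$ nodes, and the following protocol for each repair $(v,H)$.
\begin{enumerate}
\item Each helper sends a header, which is a function of its content.
\item The newcomer sends a query, which is a function of the $d$ headers.
\item Each helper sends a reply, which is a function of its content and the query.
\item The newcomer stores a function of the headers and replies.
\end{enumerate}
All messages have fixed lengths. All functions are deterministic and are fixed in advance. They may depend on $v$, $H$, and the index of the helper, but not on time. The contents of the helpers do not change. We require that, for every file and after every finite sequence of repairs, every decoder returns the file.

{\bf Exact-repair codes:} These are the autonomous codes that omit steps 1 and 2, and in which the newcomer always obtains the initial content of node $v$.

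{\bf Fixed linear codes:} These are the autonomous codes that omit steps 1 and 2, and in which all the remaining functions are linear maps over one finite field. The newcomer's content may differ from the lost one.

\begin{definition}
A pair $(\bar\alpha,\bar\beta)$ of positive reals is {\em achievable} by a class of codes if, for every $\epsilon>0$, the class contains a code with $\alpha\leq(\bar\alpha+\epsilon)\M$ and $\beta\leq(\bar\beta+\epsilon)\M$.
\end{definition}

\section{Repair Histories and Their Graph-Based Analysis}\label{sec:history}

It is convenient to describe the dependence between repairs abstractly.

\begin{definition}
A {\em history} is a finite sequence of {\em items} $1,\dots,T$, in which each item $x$ has a set of {\em parents} $P(x)\subseteq\{1,\dots,x-1\}$, possibly empty. An item $y$ is {\em alive at time $t$} if $y=t$, or if $y<t$ and $y$ is a parent of some $x\geq t$. The {\em width} of the history is the largest number of items alive at one time.
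\end{definition}

We use two immediate facts. The parents of $t$ are alive at time $t$. Every item other than $t$ that is alive at time $t$ is also alive at time $t-1$.

A sequence of repairs defines a history. Items $1,\dots,n$ are the initial nodes and have no parents. Each repair $(v,H)$ adds an item whose parents are the items then stored at $H$. The {\em label} of an item is the index of the node that stores it. An item that is alive at time $t$ has not been replaced by that time, so the items alive at one time have distinct labels. Hence {\em the history of any sequence of repairs has width at most $n$}.

\begin{definition}
A {\em scheduler for $N$ layers} consists of a finite set $Q$ of states, a map $\delta$ from subsets of $Q$ to $Q$, and a set $R(\sigma)\subseteq[N]$ for each $\sigma\in Q$. On a history, it assigns the states
\begin{align*}
\sigma(x)=\delta(\{\sigma(y):y\in P(x)\}).
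\end{align*}
Item $x$ {\em refreshes} layer $i$ if $i\in R(\sigma(x))$. A {\em chain} is a sequence of items, each of which is a parent of the next. It is {\em $i$-free} if none of its items refreshes layer $i$.
\end{definition}

We want all $i$-free chains to be short, with $|R(\sigma)|$ much smaller than $N$. A single counter does not achieve this. For example, let each item add one to the largest counter of its parents and refresh the layer given by the result modulo $N$. Take $(n,d)=(3,2)$ and repair the nodes in cyclic order. Item $x$ then has parents $x-1$ and $x-2$, so a chain can step over every item that refreshes layer $i$.

\section{The Main Results}\label{sec:main}

We answer two questions. Question~1: Which pairs $(\bar\alpha,\bar\beta)$ are achievable by autonomous codes? Question~2: Can the same pairs be achieved by fixed linear codes? Propositions~\ref{prop:region} and~\ref{prop:code} answer the first question.

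\begin{proposition}\label{prop:region}
For all $1\leq k\leq d\leq n-1$, a pair $(\bar\alpha,\bar\beta)$ is achievable by autonomous codes if and only if
\begin{align}
\sum_{j=0}^{k-1}\min(\bar\alpha,(d-j)\bar\beta)\geq1.\label{eq:region}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:code}
Let $a,b\geq1$ and $N\geq3$ be integers, and put
\begin{align*}
B=\sum_{j=0}^{k-1}\min(a,(d-j)b),\qquad s=3n\,(N^{n-1}+2)^n.
\end{align*}
There is an autonomous code with $\M=BN^2s$ and
\begin{align}
\frac{\alpha}{\M}=\frac{1}{B}\Big(a+\frac2N\Big),\quad
\frac{\beta}{\M}=\frac{1}{B}\Big(b+\frac{(n-1)a+3}{N}\Big).\label{eq:params}
\end{align}
\end{proposition}

The construction rests on the following combinatorial statement. Its point is that the number of refreshed layers does not depend on $N$.

\begin{proposition}\label{prop:scheduler}
For all $w\geq1$ and $N\geq3$, there is a scheduler for $N$ layers with the following properties. Every state $\sigma$ satisfies $|R(\sigma)|\leq w-1$. In every history of width at most $w$, and for every $i\in[N]$, every $i$-free chain has at most $N^{w-1}$ items.
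\end{proposition}

The answer to the second question is negative.

\begin{proposition}\label{prop:linear}
For every fixed linear code, there is an exact-repair code with the same $(n,k,d,\M,\alpha,\beta)$.
\end{proposition}

\begin{corollary}\label{cor:gap}
For $k=d=3$ and every $n\geq4$, the pair $(2/5,1/5)$ is achievable by autonomous codes, but not by exact-repair codes or fixed linear codes.
\end{corollary}

Propositions~\ref{prop:scheduler} and~\ref{prop:code} are proved in Sections~\ref{sec:scheduler} and~\ref{sec:code}. Proposition~\ref{prop:linear} and Corollary~\ref{cor:gap} are proved in Section~\ref{sec:linear}. We first deduce Proposition~\ref{prop:region}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:region}]
Appendix~\ref{app:converse} checks that \eqref{eq:cutset} holds for autonomous codes, which gives necessity. Conversely, assume \eqref{eq:region}. For an integer $K\geq1$, take $a=\lceil K\bar\alpha\rceil$ and $b=\lceil K\bar\beta\rceil$, so that $B\geq K$. As $N\to\infty$, the ratios in \eqref{eq:params} tend to $a/B\leq\bar\alpha+1/K$ and $b/B\leq\bar\beta+1/K$. Since $K$ is arbitrary, the pair is achievable.
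\end{IEEEproof}

\section{Long Unrefreshed Chains Can Be Avoided}\label{sec:scheduler}

We prove Proposition~\ref{prop:scheduler} by induction on $w$. If $w=1$, no item has a parent, and a single state with $R=\emptyset$ suffices. For the rest of this section, let $w\geq2$, let $(Q',\delta',R')$ be the scheduler for width $w-1$, and put $D'=N^{w-2}$.

The idea is to run the smaller scheduler and to watch it for failure. It can fail only if the items running it have, at some moment, filled the entire width $w$. At that moment no other item was alive. A failure therefore tells an item something about the whole system, and this makes it safe to advance a cyclic counter.

\subsection{Description of the Scheduler}

{\bf Epochs:} An epoch is an element of $\{0,1,\dots,N\}$. Put $e^+=e+1$ for $e<N$, and $N^+=1$. Thus $0$ is an initial value and $1,\dots,N$ form a cycle.

For a set $E$ of epochs, put $\lead(E)=f^+$ if the nonzero elements of $E$ are exactly $f$ and $f^+$ for some $f\neq0$. Otherwise put $\lead(E)=\max(E\cup\{0\})$. This is well defined because $N\geq3$. Whenever $E\subseteq\{0,c,c^+\}$, we have
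\begin{align}
\lead(E)=\begin{cases}c^+&\text{if }c^+\in E,\\ c&\text{if }c\in E\text{ and }c^+\notin E,\\ 0&\text{otherwise.}\end{cases}\label{eq:lead}
\end{align}

{\bf States:} A state is a triple $(e,\sigma',\lambda)$, where $e$ is an epoch, $\sigma'\in Q'$, and $\lambda\in\{0,\dots,D'\}^N$. We call $(\sigma',\lambda)$ the {\em inner state}. The refreshed layers are
\begin{align*}
R(e,\sigma',\lambda)=R'(\sigma')\cup(\{e\}\setminus\{0\}),
\end{align*}
and there are at most $w-1$ of them.

For a set $\mathcal S$ of inner states, define $\Gamma(\mathcal S)=(\sigma^*,\lambda^*)$ by $\sigma^*=\delta'(\{\sigma':(\sigma',\lambda)\in\mathcal S\})$ and
\begin{align*}
\lambda^*_i=\begin{cases}0&\text{if }i\in R'(\sigma^*),\\ 1+\max\{\lambda_i:(\sigma',\lambda)\in\mathcal S\}&\text{otherwise,}\end{cases}
\end{align*}
where $\max\emptyset=0$. In words, $\Gamma$ runs the smaller scheduler, and $\lambda_i$ counts the items in the longest $i$-free chain of that run ending at the current item.

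{\bf The transition:} The state of an item $x$ is computed in three steps.
\begin{enumerate}
\item Let $\hat e(x)$ be the lead of the set of epochs of its parents. We call it the {\em tentative epoch} of $x$. Let $\hat P(x)$ be the set of parents whose epoch is $\hat e(x)$.
\item Apply $\Gamma$ to the inner states of $\hat P(x)$, obtaining $(\sigma^*,\lambda^*)$.
\item If $\lambda^*_i\leq D'$ for all $i$, then $x$ takes the state $(\hat e(x),\sigma^*,\lambda^*)$. Otherwise we say that $x$ {\em overflows}, and it takes the epoch $\hat e(x)^+$ and the inner state $\Gamma(\emptyset)$.
\end{enumerate}
The result depends only on the set of states of the parents, so this defines $\delta$. An item without parents has epoch $0$ and does not overflow, since $D'\geq1$.

The {\em inner parents} of $x$ are the members of $\hat P(x)$ if $x$ does not overflow. An item that overflows has no inner parents. In both cases, the inner parents of $x$ have the same epoch as $x$, and the inner state of $x$ is obtained by applying $\Gamma$ to their inner states.

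\subsection{Analysis of the Scheduler}

Fix a history of width at most $w$. Call a time $t$ {\em full} if $w-1$ items other than $t$ are alive at time $t$ and all of them have epoch $\hat e(t)$. These items and $t$ are then all the items alive at that time. Let $c_t$ be the tentative epoch of the item at the last full time that is at most $t$. Put $c_t=0$ if there is no such time.

\begin{lemma}\label{lem:epochs}
The following hold for every $t$.
\begin{enumerate}
\item[(a)] Every item alive at time $t$ has its epoch in $\{0,c_t,c_t^+\}$.
\item[(b)] If $t$ overflows, every parent of $t$ has epoch $0$ or $\hat e(t)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We use induction on $t$, and write $e=\hat e(t)$.

\emph{Case 1: $t$ is full.} Then $c_t=e$. All other alive items, including the parents of $t$, have epoch $e$. Item $t$ has epoch $e$ or $e^+$. Both statements follow.

\emph{Case 2: $t$ is not full.} Put $c=c_t=c_{t-1}$. By induction, all items other than $t$ that are alive at time $t$ have epochs in $\{0,c,c^+\}$. Hence $e\in\{0,c,c^+\}$ by \eqref{eq:lead}. If $t$ does not overflow, we are done. If $t$ overflows and $e=c$, then $t$ has epoch $c^+$, and by \eqref{eq:lead} no parent has epoch $c^+$. Again we are done.

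It remains to rule out an overflow with $e\neq c$. Suppose that one occurs. Let $S$ consist of $t$, the items of $\hat P(t)$, and all items reached from the latter by repeatedly taking inner parents. Regard $S$ as a history with the inherited order, in which $t$ has the parents $\hat P(t)$ and every other item has its inner parents. Every item of $S\setminus\{t\}$ has epoch $e$.

Let $t_0<t$ be the last full time, or $t_0=0$ if there is none. We claim that
\begin{align}
S\subseteq\{t_0,t_0+1,\dots,t\}.\label{eq:recent}
\end{align}
This is clear if $t_0=0$. Otherwise, consider any $y\leq t_0$ that is a parent in $S$ of some $x>t_0$. Then $y$ is alive at time $t_0$ and has epoch $e\neq c$. All items other than $t_0$ that are alive at that time have epoch $c$, so $y=t_0$. Since $\hat e(t_0)=c\neq e$, item $t_0$ overflowed and has no inner parents. Thus the construction of $S$ never reaches an item before $t_0$, which proves \eqref{eq:recent}.

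The inner states on $S$, with the value computed in step~2 used at $t$, are precisely the run of the smaller scheduler on $S$ together with its chain lengths. Since $t$ overflows, this run has an $i$-free chain of more than $D'$ items for some $i$. By the induction hypothesis on $w$, the history $S$ has width at least $w$.

Hence there is an item $x\in S$ at whose time $w-1$ earlier items of $S$ are alive in $S$. They have epoch $e$ and are also alive at time $x$ in the whole history. As the whole history has width at most $w$, they include all the parents of $x$. It follows that $\hat e(x)=e$. Indeed, this is immediate if $x$ has a parent, and if it has none, then $\hat e(x)$ equals the epoch of $x$, which is $e$.

So $x$ is a full time. Since $w\geq2$, some item of $S$ precedes $x$, and \eqref{eq:recent} gives $t_0<x\leq t$. This contradicts the choice of $t_0$ and the assumption that $t$ is not full.
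\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:scheduler}]
Let $y$ be a parent of $x$, and suppose that $y$ has epoch $f\neq0$. We claim that $x$ has epoch $f$ or $f^+$. The parents of $x$ are alive at time $x-1$, so Lemma~\ref{lem:epochs}(a) and \eqref{eq:lead} give $\hat e(x)\in\{f,f^+\}$. This proves the claim if $x$ does not overflow. If it does, Lemma~\ref{lem:epochs}(b) gives $\hat e(x)=f$, so $x$ has epoch $f^+$.

Now take an $i$-free chain, and split it into maximal segments of constant epoch. By the claim, only the first segment can have epoch $0$, and the nonzero epochs advance around the cycle one step at a time. Epoch $i$ never occurs, because items of that epoch refresh layer $i$. Hence there are at most $N$ segments.

Let $y$ and $x$ be consecutive items of one segment. By Lemma~\ref{lem:epochs}(b), an item that overflows has no parent of its own epoch. So $x$ does not overflow, and $y$ is an inner parent of $x$. No item of the chain has $i\in R'(\sigma')$. Therefore $\lambda_i$ is at least $1$ at the start of a segment and increases strictly along it. Since $\lambda_i\leq D'$, each segment has at most $D'$ items. The chain thus has at most $ND'=N^{w-1}$ items.
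\end{IEEEproof}

\section{Autonomous Repair Is Sufficient}\label{sec:code}

We now prove Proposition~\ref{prop:code}. Fix the scheduler $(Q,\delta,R)$ constructed above for $w=n$. Put $D=N^{n-1}$ and $L=(D+2)^n$, so that $s=3nL$.

\subsection{Finitely Many Ancestries}

Consider the history of a sequence of repairs and a layer $i$. An item is {\em fresh} in layer $i$ if it is initial or refreshes layer $i$. The {\em pedigree} of an item $x$ with label $v$ is the labeled rooted tree
\begin{align}
\ped_i(x)=\begin{cases}\langle v\rangle&\text{if $x$ is fresh,}\\ \langle v;\{\ped_i(y):y\in P(x)\}\rangle&\text{otherwise.}\end{cases}\label{eq:ped}
\end{align}
Its {\em label} is $v$. It is either a {\em leaf}, or it has $d$ {\em children} whose labels are distinct and different from $v$. By Proposition~\ref{prop:scheduler}, its height is at most $D$.

A {\em snapshot} is an $n$-tuple of pedigrees that belongs to the $n$ stored items, in some layer, after some finite sequence of repairs. Let $\mathcal T$ be the set of pedigrees that occur in snapshots. It is finite, and it contains the children of each of its members. These objects depend only on the scheduler, and not on the coding coefficients chosen below.

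\begin{lemma}\label{lem:count}
There are at most $2^{2nL}$ snapshots, and $|Q|\leq2^{Ns}$.
\end{lemma}

This estimate only affects the value of $s$, and we prove it in Appendix~\ref{app:count}. It implies that $|\mathcal T|\leq n2^{2nL}\leq2^s$. It also implies that there are fewer than $2^s$ ways to choose $k$ pedigrees from one snapshot.

\subsection{One Linear Code for All Ancestries}

Let $\mathbb F=\GF(2^s)$. We will choose the following matrices over $\mathbb F$:
\begin{itemize}
\item an $a\times B$ matrix $A_v$ for each $v\in[n]$;
\item a $b\times a$ matrix $S_{p,v}$ for each $p\in\mathcal T$ and each $v$ other than the label of $p$;
\item an $a\times db$ matrix $T_p$ for each $p\in\mathcal T$ that is not a leaf.
\end{itemize}
They define an $a\times B$ matrix $G_p$ for each $p\in\mathcal T$, as follows. For a leaf, $G_{\langle v\rangle}=A_v$. If $p$ has label $v$ and children $p_1,\dots,p_d$, in order of their labels, then
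\begin{align}
G_p=T_p\begin{pmatrix}S_{p_1,v}G_{p_1}\\ \vdots\\ S_{p_d,v}G_{p_d}\end{pmatrix}.\label{eq:G}
\end{align}

\begin{lemma}\label{lem:generic}
The matrices can be chosen so that, for any $k$ pedigrees of one snapshot, the stacked matrices $G_p$ have rank $B$.
\end{lemma}

\begin{IEEEproof}
We use the linear multicast theorem \cite{li,koetter,jaggi}. Suppose that a finite acyclic network with integer capacities has one source and $m$ sinks, and that every cut between the source and a sink has capacity at least $B$. Then, over any finite field with more than $m$ elements, some linear network code delivers $B$ source symbols to every sink.

We build a network with a source and the following vertices and edges. Edges called {\em wide} have capacity $B$.
\begin{itemize}
\item Each $p\in\mathcal T$ has vertices $p^{\rm in}$ and $p^{\rm out}$, with an edge of capacity $a$ from the first to the second.
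\item For each $v$ other than the label of $p$, there is a vertex $[p,v]$, with an edge of capacity $b$ from $p^{\rm out}$.
\item If $p$ is a leaf, a wide edge goes from the source to $p^{\rm in}$. Otherwise a wide edge goes from $[p',v]$ to $p^{\rm in}$ for each child $p'$ of $p$, where $v$ is the label of $p$.
\item Each choice of $k$ pedigrees from one snapshot has a sink, with wide edges from their $k$ out-vertices.
\end{itemize}
The network is acyclic and has fewer than $|\mathbb F|$ sinks. Any linear network code on it determines matrices $A_v$, $S_{p,v}$, $T_p$ such that the edge $p^{\rm in}p^{\rm out}$ carries $G_p$ times the source vector. So it suffices to bound the cuts. We follow the argument of \cite{dimakis}, taking one pedigree for each label.

Consider a cut between the source and a sink. We may assume that no wide edge crosses it in the forward direction. Call $p$ {\em separated} if $p^{\rm out}$ is on the sink side. The $k$ pedigrees of the sink are separated and have distinct labels. Order $\mathcal T$ by nondecreasing height, and keep the first separated pedigree of each label that has one. Let $p_0,\dots,p_{k-1}$ be the first $k$ pedigrees kept, and let $v_0,\dots,v_{k-1}$ be their labels.

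If $p_j^{\rm in}$ is on the source side, the edge $p_j^{\rm in}p_j^{\rm out}$ contributes $a$ to the cut. Otherwise $p_j$ is not a leaf, and $[p',v_j]$ is on the sink side for each of its children $p'$. A separated child precedes $p_j$, so its label is one of $v_0,\dots,v_{j-1}$. The children have distinct labels, so at least $d-j$ of them are not separated. Each of these contributes the edge of capacity $b$ into $[p',v_j]$.

The edges counted for different $j$ are distinct, because the labels $v_j$ are distinct. The cut therefore has capacity at least $\sum_{j=0}^{k-1}\min(a,(d-j)b)=B$.
\end{IEEEproof}

\subsection{Description and Analysis of the Code}

Fix matrices as in Lemma~\ref{lem:generic}. They are part of the description of the code and never change. A {\em block} is a row of $N$ symbols of $\mathbb F$, that is, $Ns$ bits. The file consists of $N$ layers $F_1,\dots,F_N$, each of which is a column of $B$ blocks. Thus $\M=BN^2s$.

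{\bf The content of a node:} The node holding item $x$ stores
\begin{itemize}
\item a header, consisting of the state $\sigma(x)$ and the indices in $\mathcal T$ of $\ped_1(x),\dots,\ped_N(x)$;
\item for each layer $i$, the $a$ blocks $G_{\ped_i(x)}F_i$.
\end{itemize}
By Lemma~\ref{lem:count}, the header fits in two blocks. Hence $\alpha=(aN+2)Ns$.

{\bf Initialization:} Node $v$ receives the state $\delta(\emptyset)$, the pedigree $\langle v\rangle$ in every layer, and the blocks $A_vF_i$.

{\bf Decoding:} The decoder reads the pedigrees from the headers of its $k$ nodes. In each layer they belong to one snapshot, so Lemma~\ref{lem:generic} determines $F_i$.

{\bf The repair $(v,H)$:}
\begin{enumerate}
\item Each helper sends its header.
\item The newcomer applies $\delta$ to the helpers' states to get its own state $\sigma$, and computes its pedigrees by \eqref{eq:ped}. It sends the set $R(\sigma)$ as a mask of $N$ bits.
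\item For $i\in R(\sigma)$, each helper sends all its $a$ blocks of layer $i$. For $i\notin R(\sigma)$, it sends the $b$ blocks obtained by applying $S_{p,v}$ to them, where $p$ is its own pedigree in layer $i$.
\item For $i\in R(\sigma)$, the newcomer decodes $F_i$ from $k$ of the helpers, which is possible since $d\geq k$, and stores $A_vF_i$. For $i\notin R(\sigma)$, it applies $T_p$ to the $db$ blocks received, where $p$ is its own pedigree in layer $i$. It also stores its header.
\end{enumerate}
On inputs that never arise, these functions are defined arbitrarily.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:code}]
The protocol has the form required in Section~\ref{sec:problem}. By \eqref{eq:G} and induction on the number of repairs, every node always has the content described above. Decoding is therefore correct after every finite sequence of repairs.

The exchange with one helper consists of two blocks of header, at most one block of query, and a reply. Since $|R(\sigma)|\leq n-1$, the reply can be padded to exactly $bN+(n-1)a$ blocks. Hence we may take $\beta=(bN+(n-1)a+3)Ns$. Dividing $\alpha$ and $\beta$ by $\M$ gives \eqref{eq:params}.
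\end{IEEEproof}

\section{When Is Autonomous Repair No Better Than Exact Repair?}\label{sec:linear}

Once the headers are given, the code above is linear in the file. The following argument shows that the headers cannot simply be replaced by a good fixed choice of coefficients.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:linear}]
Describe the system by a vector $(F,X_1,\dots,X_n)$, consisting of the file and the node contents. Each repair $(v,H)$ is a linear map $\Phi_{v,H}$ on such vectors that changes only $X_v$. Let $W$ be the span of all vectors that can arise from some file and some finite sequence of repairs. By linearity, every $\Phi_{v,H}$ maps $W$ into $W$, and every decoder returns $F$ on all of $W$.

Let $J_v$ be the subspace of contents $Y$ such that $W$ contains the vector with $X_v=Y$ and all other components zero. If $z\in W$, then $\Phi_{v,H}z-z$ lies in $W$ and vanishes outside node $v$. So on $W$, a repair of node $v$ changes its content only by an element of $J_v$.

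Choose a linear projection $\pi_v$ of the content space with kernel $J_v$. Define a new encoder that stores $\pi_vX_v$ wherever the old one stores $X_v$. The resulting vector differs from the old one by elements of the spaces $J_v$, so it lies in $W$. The old decoders therefore still work.

To repair node $v$, run the old repair. It outputs $\pi_vX_v+Y$ for some $Y\in J_v$. Applying $\pi_v$ to this output gives $\pi_vX_v$, so the repair is exact.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:gap}]
For the given pair, the sum in \eqref{eq:region} is $2/5+2/5+1/5=1$, so Proposition~\ref{prop:region} applies. On the other hand, Tian \cite{tian} proved that every exact-repair code with $(n,k,d)=(4,3,3)$ satisfies $4\alpha+6\beta\geq3\M$. Restricting to four nodes extends this to all $n\geq4$, and Proposition~\ref{prop:linear} extends it to fixed linear codes. Since $4\cdot\frac25+6\cdot\frac15=\frac{14}{5}<3$, neither class achieves the pair.
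\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

For every $(n,k,d)$, fixed deterministic rules that read only the helpers approach the entire functional-repair tradeoff, with zero error and for unboundedly many repairs. The gap between exact and functional repair is thus not a cost of decentralization.

The result is information-theoretic, and it leaves three questions open. First, a node stores $a\cdot N^{O(n^2)}$ bits, and the code is described by a very large table of coefficients, so the construction is not practical. Second, we approach \eqref{eq:cutset} but do not meet it with equality. Third, our protocol uses one short query. We do not know the tradeoff when each helper must reply without hearing from the newcomer.

\appendices

\section{The Cut-Set Bound for Autonomous Codes}\label{app:converse}

We check that the query does not invalidate the bound of \cite{dimakis}. Repair the nodes $1,\dots,k$ in this order. For node $j+1$, use as helpers the nodes $1,\dots,j$ and any $d-j$ nodes from $\{j+2,\dots,n\}$. This is possible since $d\leq n-1$.

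Fix the new contents of nodes $1,\dots,j$. The bits sent by the other $d-j$ helpers then determine all the headers, hence the query, hence all the replies. So the new content of node $j+1$ takes at most $2^{(d-j)\beta}$ values as the file varies. It also takes at most $2^\alpha$ values. The new contents of the $k$ nodes determine the file, so $2^{\M}\leq\prod_{j=0}^{k-1}2^{\min(\alpha,(d-j)\beta)}$. This is \eqref{eq:cutset}.

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

Fix a finite sequence of repairs and a layer $i$. Let $Z$ be the smallest set of items that contains the $n$ items stored at the end, and contains the parents of each of its members that is not fresh in layer $i$.

List the members of $Z$ in order. For each one, record its label and its helper set, writing $\emptyset$ for the helper set of a fresh item. This list determines the snapshot. Indeed, if $x\in Z$ is not fresh, its parent with label $u$ is the last member of $Z$ before $x$ with that label. Likewise, the item finally stored at node $u$ is the last member of $Z$ with label $u$.

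We next bound $|Z|$. Each $x_1\in Z$ starts a chain $x_1,x_2,\dots$ in $Z$ that ends at a finally stored item, and in which no item after the first is fresh. By Proposition~\ref{prop:scheduler}, this chain has at most $D+1$ items.

Let $g(j)$ be the largest size of an interval of consecutive members of $Z$ that uses at most $j$ labels, so that $g(0)=0$. Given such an interval, take the chain that starts at its first member. Removing the items of this chain leaves at most $D+1$ subintervals, each of which directly follows some $x_r$. The item $x_r$ remains stored until $x_{r+1}$ is created, or to the end if it is the last item of the chain. So the label of $x_r$ does not occur in the subinterval that follows it. Therefore
\begin{align*}
g(j)\leq(D+1)\,(1+g(j-1)).
\end{align*}
This gives $1+g(j)\leq(D+2)^j$ by induction, and hence $|Z|<L$.

Each entry of the list has at most $n2^n$ values. After padding the list to length $L$ with a blank symbol, we find at most $(n2^n+1)^L\leq2^{2nL}$ snapshots.

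Finally, for $2\leq w\leq n$, the step from $w-1$ to $w$ in Section~\ref{sec:scheduler} multiplies the number of states by
\begin{align*}
(N+1)(N^{w-2}+1)^N\leq(D+2)^{N+1}\leq2^{2NL}.
\end{align*}
Hence $|Q|\leq2^{2nNL}\leq2^{Ns}$.

\begin{thebibliography}{99}

\bibitem{access}
``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948, 2026.

\bibitem{ahmad}
I.~Ahmad and C.-C. Wang, ``Locally repairable regenerating codes: Node unavailability and the insufficiency of stationary local repair,'' arXiv preprint, May 2015.

\bibitem{chou}
P.~A. Chou, Y.~Wu, and K.~Jain, ``Practical network coding,'' in \emph{Proc. Allerton Conf.}, 2003.

\bibitem{unison}
J.-M. Couvreur, N.~Francez, and M.~Gouda, ``Asynchronous unison,'' in \emph{Proc. IEEE ICDCS}, 1992.

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

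\bibitem{survey}
A.~G. Dimakis, K.~Ramchandran, Y.~Wu, and C.~Suh, ``A survey on network codes for distributed storage,'' \emph{Proc. IEEE}, vol.~99, no.~3, 2011.

\bibitem{moulin}
I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~5, no.~3, 2021.

\bibitem{cascade}
M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020.

\bibitem{gaoshum}
M.~Gao and K.~Shum, ``Regenerating codes with minimal disk I/O cost achieving optimal tradeoff between storage and repair bandwidth,'' arXiv:2601.09300, 2026.

\bibitem{universal}
T.~Ho, S.~Jaggi, S.~Vyetrenko, and L.~Xia, ``Universal and robust distributed network codes,'' arXiv:1008.0045, 2010.

\bibitem{ho}
T.~Ho, M.~M\'edard, R.~Koetter, D.~R. Karger, M.~Effros, J.~Shi, and B.~Leong, ``A random linear network coding approach to multicast,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~10, 2006.

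\bibitem{hollmann}
H.~D.~L. Hollmann, ``Storage codes -- coding rate and repair locality,'' arXiv:1301.4300, 2013.

\bibitem{israeli}
A.~Israeli and M.~Li, ``Bounded time-stamps,'' \emph{Distrib. Comput.}, vol.~6, no.~4, 1993.

\bibitem{jaggi}
S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.

\bibitem{koetter}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{li}
S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~2, 2003.

\bibitem{rashmi}
K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

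\bibitem{sasidharan}
B.~Sasidharan, K.~Senthoor, and P.~V. Kumar, ``An improved outer bound on the storage-repair-bandwidth tradeoff of exact-repair regenerating codes,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{shah}
N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Distributed storage codes with repair-by-transfer and nonachievability of interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012.

\bibitem{tian}
C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.

\bibitem{wu}
Y.~Wu, ``Existence and construction of capacity-achieving network codes for distributed storage,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, 2010.

\end{thebibliography}

\end{document}
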